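# Collapse against defocusing: Conditions for blow-up at a nonlinear impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an attractive point impurity causes collapse in a self-defocusing medium. For a bulk response $-I^\sigma$ and an impurity response $\alpha+\beta I^\gamma$ with $\gamma>1$, the usual virial argument reaches only $\sigma\le\gamma+1$. Using a virial functional whose weight depends on the solution, we prove collapse in the *whole range* $\sigma<2\gamma$, for general response functions and without symmetry or finite variance. On the borderline $\sigma=2\gamma$ we find a *sharp threshold*, $\beta_c=2/\sqrt{1+\sigma}$. All solutions are global for $\beta<\beta_c$, while self-similar collapse with finite power occurs for every $\beta>\beta_c$. Apart from the threshold itself, this proves the collapse criterion of Sukhorukov *et al.* for supercritical impurities in defocusing media.

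## I. INTRODUCTION

A nonlinear defect can draw a wave towards itself while the surrounding medium pushes it away. The standard model of this competition is the nonlinear Schrödinger (NLS) equation

$$
i\psi_t+\psi_{xx}+F(I)\psi+\delta(x)G(I)\psi=0,\qquad I=|\psi|^2, \tag{1}
$$

and its basic defocusing example is

$$
F(I)=-I^\sigma,\qquad G(I)=\alpha+\beta I^\gamma,\qquad \beta>0. \tag{2}
$$

Sukhorukov, Kivshar, Bang, Rasmussen and Christiansen [1] classified the localized modes of Eq. (1) and analyzed their linear stability. They also proposed a criterion: collapse at the impurity is possible exactly when symmetric modes exist at arbitrarily high frequencies and have bounded power. For the model (2) they inferred collapse for $\gamma\ge1$ and $\sigma\le2\gamma$. The criterion was heuristic, and their virial argument covered $\sigma\le2$, $\alpha\le0$.

For a linear bulk, collapse is well established [2–4], and self-similar profiles are known [5]. For a defocusing bulk, the closest work is that of Kalantarov and Özsarı [6] on the half-line problem, which corresponds to even solutions with $\alpha=0$. In our notation, they proved blow-up for $\gamma>\max\{1,\sigma-1\}$ and global existence for $1\le\gamma<\sigma/2$, and they left the critical exponent undetermined. Barbera *et al.* [7] classified the stationary states for $\alpha=0$, $\beta=1$. They showed that the energy at fixed power is unbounded below when $\gamma>\max\{1,\sigma/2\}$, but this does not by itself imply collapse.

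The obstacle is visible in the virial relation of Ref. [1], which can be written as

$$
\frac14\frac{d^2}{dt^2}\int x^2I\,dx=(\gamma+1)H-(\gamma-1)\int|\psi_x|^2dx+\gamma\alpha I_0+\frac{\sigma-\gamma-1}{\sigma+1}\int I^{\sigma+1}dx .
$$

Here $H$ is the Hamiltonian and $I_0=|\psi(0,t)|^2$. For $\sigma>\gamma+1$ the last term has the wrong sign, and it can dominate even when $H$ is very negative. To our knowledge, no collapsing solution was known in the range $\gamma+1<\sigma\le2\gamma$.

In this paper we treat that range by two methods. For $\sigma<2\gamma$, we subtract a weighted interaction Morawetz term from the truncated virial functional [4,8]. This term removes the contribution of regions of high intensity away from the impurity. One-dimensional interaction functionals go back to Refs. [9,10]. Solution-dependent multipliers of another form were recently used for the homogeneous focusing equation [11]. For $\sigma=2\gamma$, the two nonlinearities scale alike. There we obtain a self-similar profile by a topological argument that needs no small parameter, and then construct solutions of finite power that converge to it.

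Section II collects the basic properties of the model. Section III derives the new virial relation for general $F$ and $G$. Section IV treats the borderline, and Sec. V summarizes the collapse conditions.

## II. MODEL AND STATIONARY MODES

### A. Initial-value problem

We assume that $F(|z|^2)z$ and $G(|z|^2)z$ are $C^2$ functions on $\mathbb C=\mathbb R^2$. In the model (2) we take $\gamma>1$ and $\sigma>1/2$; smaller $\sigma$ lie within reach of the usual virial relation. Put

$$
U(I)=-\int_0^IF,\qquad \mathcal G(I)=\int_0^IG,\qquad K=\int_{\mathbb R}|\psi_x|^2dx .
$$

The conserved power and Hamiltonian are

$$
P=\int_{\mathbb R} I\,dx,\qquad H=K+\int_{\mathbb R} U(I)\,dx-\mathcal G(I_0). \tag{3}
$$

We shall also need solutions of infinite power, so we recall the local theory (cf. Refs. [2,4]) in the Banach algebra

$$
X=\{f\in C_0(\mathbb R):f'\in L^2\},\qquad \|f\|_X=\|f\|_\infty+\|f'\|_2 .
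$$

The space $H^1$ is dense in $X$. Let $S(t)=e^{it\partial_x^2}$ and $T\le1$. For a function $k$ of time, let $|k|_\theta$ be the $H^\theta(\mathbb R)$ norm of $1_{[0,T]}k$. Let $\mathcal Y$ consist of the $\psi\in C([0,T];X)$ with finite norm $\sup_t\|\psi(t)\|_X+|\psi(0,\cdot)|_{1/3}$. Then

$$
\Big\|S(t)f+\int_0^tS(t-s)[h(s)+k(s)\delta]\,ds\Big\|_{\mathcal Y}\le C\big(\|f\|_X+\|h\|_{L^1_tX}+|k|_{1/4}\big). \tag{4}
$$

The bound for $f$ follows from three standard facts: the inequality $\|S(t)f-f\|_2\le C|t|^{1/2}\|f'\|_2$, the smoothing estimate $\|S(t)f|_{x=0}\|_{\dot H^{3/4}_t}\le C\|f'\|_2$ [12], and the uniform boundedness of interval cutoffs on $H^\theta$ for $\theta<1/2$. Minkowski's inequality then gives the bound for $h$. The term with $k$ is bounded in $C_tH^1$ by Plancherel's theorem and the substitution $\tau=\xi^2$. Its value at $x=0$ is an Abel integral of $k$, which gains half a derivative.

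The nonlinearities act as $C^1$ maps, Lipschitz on bounded sets, on $X$ and on $H^{1/3}\cap L^\infty$. Moreover, $|k|_{1/4}\le T^{1/8}(\|k\|_\infty+|k|_{1/3})$ by interpolation. Hence the Duhamel equation is a contraction in $\mathcal Y$ for a time depending only on $\|\psi(\cdot,0)\|_X$. Its solution is unique and is a $C^1$ function of the data and of $\alpha$. The same argument applies with $H^1$ in place of $X$.

Integral identities are justified by Kato's argument [13]. Data that are $H^2$ away from the origin and satisfy

$$
\psi_x(0^+)-\psi_x(0^-)=-G(I_0)\psi(0) \tag{5}
$$

are dense in $H^1$. The $L^4_tL^\infty_x$ Strichartz estimate gives an $L^2$ difference estimate for bounded solutions. Comparing the solution first with its data and then with its time translates shows that, for such data, $\psi_t$ is locally bounded in $L^2$ and $\psi$ in $H^2(\mathbb R\setminus\{0\})$. The conservation of (3), and the time-integrated identities of Sec. III, hold for these solutions and extend to $H^1$ by continuity.

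We say that an $H^1$ solution *collapses* if its lifetime is finite, so that $K\to\infty$. In a defocusing medium $U\ge0$, and Eq. (3) then forces $I_0\to\infty$. Thus collapse always makes the intensity diverge at the impurity.

### B. High-frequency modes and an energy bound

In the model (2), a mode $u(x)e^{i\omega t}$ has the first integral $u_x^2=\omega u^2+u^{2\sigma+2}/(\sigma+1)$. Together with Eq. (5), this gives $G(I_0)>0$ and

$$
\omega=\frac{G(I_0)^2}{4}-\frac{I_0^\sigma}{\sigma+1},\qquad
P=\int_0^{I_0}\Big(\omega+\frac{I^\sigma}{\sigma+1}\Big)^{-1/2}dI,\qquad
K=\int_0^{I_0}\Big(\omega+\frac{I^\sigma}{\sigma+1}\Big)^{1/2}dI. \tag{6}
$$

Define

$$
\beta_c=2/\sqrt{1+\sigma}.
$$

Modes with $\omega\to\infty$ exist if $\sigma<2\gamma$, or if $\sigma=2\gamma$ and $\beta>\beta_c$. Their power satisfies $P\le I_0/\sqrt\omega=O(I_0^{1-\gamma})\to0$. No such modes exist in the cases

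$$
\sigma>2\gamma;\qquad \sigma=2\gamma,\ \beta<\beta_c;\qquad \sigma=2\gamma,\ \beta=\beta_c,\ \alpha<0. \tag{7}
$$

Collapse is easily excluded in these cases; for $\sigma>2\gamma$, compare Ref. [6]. Integrating $\partial_x|\psi|^{\sigma+2}$ over both half-lines gives

$$
\frac{\beta_cI_0^{1+\sigma/2}}{1+\sigma/2}\le\beta_c\int_{\mathbb R}|\psi|^{\sigma+1}|\psi_x|\,dx\le K+\int_{\mathbb R} U\,dx=H+\alpha I_0+\frac{\beta I_0^{\gamma+1}}{\gamma+1}. \tag{8}
$$

Under (7), this bounds $I_0$ and hence $K$. *Every $H^1$ solution is then global and bounded.*

## III. NONLINEAR VIRIAL RELATION

In this section the responses are general. We assume that $F$ is nonincreasing and that

$$
F(0)=0,\qquad |F(I)|\le C(1+I^\sigma),\qquad \lim_{I\to\infty}\frac{G(I)}{I^\gamma}=\beta>0,\qquad \gamma>1,\quad 0<\sigma<2\gamma. \tag{9}
$$

**Theorem 1.** *Assume (9), and fix $P_*>0$ and $\varepsilon\in(0,1)$. There are constants $I_*$ and $C_*$ with the following property. Let $B\ge I_*$, and let $\psi$ be an $H^1$ solution with*

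$$
P\le P_*,\qquad H\le(1-\varepsilon)\frac{\beta(\gamma-1)}{2(\gamma+1)}B^{\gamma+1}. \tag{10}
$$

*Then any time interval on which $I_0(t)\ge B$ has length at most $C_*B^{-(\gamma+1)/2}$.*

*In particular, there is $H_*>0$ such that every $H^1$ solution with $P\le P_*$ and $H\le-H_*$ collapses in both time directions, with lifetime $O(|H|^{-1/2})$.*

Such data exist for every $P_*$. Indeed, $\sqrt L\exp(-\vartheta L^\gamma|x|)$ with $0<\vartheta<\beta/(\gamma+1)$ has $P\to0$ and $H\to-\infty$ as $L\to\infty$.

In the proof, the positive constants $c,C$ depend only on $F,G,P_*,\varepsilon$. Unmarked integrals are over $x>0$.

### A. General identity

We fold the line by setting $\mathbf u=(u_1,u_2)=(\psi(x),\psi(-x))$ for $x>0$, and define

$$
n=|\mathbf u|^2,\qquad j=2\,\mathrm{Im}(\bar{\mathbf u}\cdot\mathbf u_x),\qquad m=\int_0^xn,\qquad
q=-\sum_{k=1,2}\big[|u_k|^2F(|u_k|^2)+U(|u_k|^2)\big].
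$$

Assumption (9) gives $0\le q\le C(1+n^{\sigma+1})$. The local conservation laws are

$$
n_t+j_x=0,\qquad j_t+\big(4|\mathbf u_x|^2-n_{xx}+2q\big)_x=0 .
$$

By Eq. (5), $n(0)=2I_0$, $n_x(0)=-2I_0G(I_0)$ and $j(0)=0$. In particular, $m_t=-j$.

Let $\chi$ be smooth, with $\chi=x$ on $[0,1]$, $0\le\chi'\le1$, and $\chi'=0$ for $x\ge2$. Let $g$ be smooth and nondecreasing, zero near the origin and constant for $x\ge3$. Our functional is

$$
J=\int(\chi-gm)\,j\,dx. \tag{11}
$$

Put $w=(\chi-gm)_x=\chi'-g'm-gn$. The conservation laws give

$$
\dot J=\int gj^2+\int w\,(4|\mathbf u_x|^2+2q)+\int w_xn_x+n_x(0).
$$

Substituting $w_x=\chi''-g''m-2g'n-gn_x$ and integrating by parts, we obtain

$$
\begin{aligned}
\dot J={}&4\int\chi'|\mathbf u_x|^2-2I_0G(I_0)+E_1+E_2\\
&-\int g\,(4n|\mathbf u_x|^2-j^2+n_x^2)-\int g'm\,(4|\mathbf u_x|^2+2q),
\end{aligned} \tag{12}
$$

where

$$
E_1=2\int(\chi'-gn)\,q,\qquad E_2=\int\big(g'''mn+2g''n^2-\chi'''n\big).
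$$

The second line of Eq. (12) is nonpositive, because $j^2\le4n|\mathbf u_x|^2$. The bulk term $E_1$ has a positive integrand only where $gn<1$. This is the purpose of the correction in Eq. (11).

### B. Estimates at a fixed scale

Since $\gamma>1$ and $\sigma<2\gamma$, we can choose $b$ with

$$
\frac1\gamma<b<\min\Big\{1,\frac{2\gamma+1}{\gamma(\sigma+1)}\Big\}. \tag{13}
$$

Fix a nondecreasing function $g_0$, smooth for $x>0$, equal to $x^b$ on $(0,2]$ and constant for $x\ge3$. Fix also a smooth nondecreasing $\eta$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For large $L$, let $J_L$ be the functional (11) with

$$
g(x)=\eta(x/\ell)\,g_0(x),\qquad \ell=L^{-\gamma}.
$$

Consider times at which $I_0\ge B$ and $L/2\le I_0\le2L$. Equations (3) and (10) give $K\le CL^{\gamma+1}$. Since $n(x)\le2n(0)+2xK$, on the core region $x\le2^{\gamma+1}\ell$ we have

$$
n\le CL,\qquad m\le C\ell L,\qquad \int_0^x(|j|+|n_x|)\le CL\,(x/\ell)^{1/2}. \tag{14}
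$$

*The main term.* By Eqs. (3), (9) and (10), for large $L$,

$$
4K-2I_0G(I_0)\le4H+4\mathcal G(I_0)-2I_0G(I_0)\le-\varepsilon\beta\,\frac{\gamma-1}{\gamma+1}\,I_0^{\gamma+1}.
$$

*The term $E_1$.* Its integrand is nonpositive for $x\ge2$. On $[2\ell,2]$ it is positive only where $n<x^{-b}$. With $d=\max\{2,b(\sigma+1)\}$, we get

$$
E_1\le C\Big(1+\ell L^{\sigma+1}+\int_{2\ell}^2x^{-b(\sigma+1)}dx\Big)\le C\big(L^{\sigma+1-\gamma}+L^{\gamma(d-1)}\big).
$$

This is $o(L^{\gamma+1})$, since $\sigma<2\gamma$ and $d<2+1/\gamma$.

*The term $E_2$.* By (14), the region $x\le2\ell$ contributes at most $C\ell^{b-1}L^2$. The term with $\chi'''$ and the region $x\ge2$ contribute at most $C(1+K^{1/2})$, because $n\le2\sqrt{PK}$.

On $[2\ell,2]$ we have $g=x^b$. With $s=m/x$, a direct calculation gives

$$
g'''mn+2g''n^2=-b(1-b)\Big\{(x^{b-3}m^2)_x+x^{b-2}\big[2n^2-(4-b)sn+(3-b)s^2\big]\Big\}.
$$

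The quadratic form in square brackets has discriminant $b^2-8<0$, so it is nonnegative. This region therefore contributes at most $(2\ell)^{b-3}m(2\ell)^2\le C\ell^{b-1}L^2$. By (13),

$$
\ell^{b-1}L^2=L^{\gamma+2-\gamma b}=o(L^{\gamma+1}). \tag{15}
$$

Combining the three estimates, we find for all sufficiently large $L$

$$
\dot J_L\le-cL^{\gamma+1},\qquad |J_L|\le C\sqrt{PK}\le CL^{(\gamma+1)/2}. \tag{16}
$$

### C. Change of scale

Suppose that $I_0\ge B$ on a compact time interval $\Delta$ starting at $t_0$. Put $L_i=I_0(t_i)$ and $\ell_i=L_i^{-\gamma}$. Let $t_{i+1}$ be the first later time in $\Delta$ at which $I_0$ equals $L_i/2$ or $2L_i$. We claim that

$$
t_{i+1}-t_i\ge c\,\ell_i^2. \tag{17}
$$

Take $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$ and $\int\zeta=1$. Set $\bar n=r^{-1}\int\zeta(x/r)\,n\,dx$, where $r=\vartheta\ell_i$. For a small fixed $\vartheta$, the bounds (14) and the continuity equation give, on $[t_i,t_{i+1}]$,

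$$
|\bar n-2I_0|\le L_i/4,\qquad |d\bar n/dt|\le Cr^{-2}\int_0^r|j|\le CL_i\ell_i^{-2}.
$$

Since $2I_0$ changes by at least $L_i$, the claim follows. As $I_0$ is bounded on $\Delta$, there are only finitely many $t_i$.

The weights belonging to $L_i$ and $L_{i+1}$ differ only in the core region. Hence, by (14), the jump $D_i=(J_{L_{i+1}}-J_{L_i})(t_{i+1})$ satisfies $|D_i|\le C\ell_i^{\,b+1}L_i^2$. Define a continuous function by

$$
\tilde J(t)=J_{L_i}(t)+\frac{t-t_i}{t_{i+1}-t_i}D_i,\qquad t_i\le t\le t_{i+1},
$$

with no correction after the last $t_i$. By Eqs. (15) and (17), the correction has derivative $o(L_i^{\gamma+1})$, and it is itself bounded.

For large $I_*$, Eq. (16) therefore gives $d\tilde J/dt\le-cI_0^{\gamma+1}$ and $\tilde J^2\le CI_0^{\gamma+1}$. Thus

$$
\frac{d\tilde J}{dt}\le-c\,\big(B^{\gamma+1}+\tilde J^2\big).
$$

Integrating this Riccati inequality gives $|\Delta|\le(\pi/c)B^{-(\gamma+1)/2}$.

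Finally, $\mathcal G(I_0)\ge-H$ by Eq. (3). If $H$ is sufficiently negative, then $I_0\ge c|H|^{1/(\gamma+1)}$ throughout the life of the solution. Taking this value as $B$ completes the proof of Theorem 1. ∎

### D. Collapse of perturbed modes

Theorem 1 also applies to data of positive energy. It shows that an increase of power turns the linear instability of high-frequency modes, found in Ref. [1], into collapse.

**Corollary.** *In the model (2), let $\gamma>1$ and $\sigma<2\gamma$, and let $u_\omega$ be the mode of frequency $\omega$. For each $s>1$ and all sufficiently large $\omega$, the solution with data $\sqrt s\,u_\omega$ collapses.*

*Proof.* Put $I_\omega=u_\omega(0)^2$ and $h(\tau)=\tau^2/(2s)-\tau^{\gamma+1}/(\gamma+1)$. By Eq. (6), $\sqrt\omega\sim\beta I_\omega^\gamma/2$, and the data have

$$
P\sim sI_\omega/\sqrt\omega\to0,\qquad H=\beta I_\omega^{\gamma+1}[h(s)+o(1)].
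$$

Since $h'(s)<0$, we can fix $\tau\in(1,s)$ with $h(\tau)>h(s)$. If $I_0(t)$ ever reached $B=\tau I_\omega$, the inequality $K\ge I_0^2/P$ would give $H\ge\beta I_\omega^{\gamma+1}[h(\tau)+o(1)]$, which is impossible for large $\omega$. Hence $I_0>B$ at all times. Also $h(s)<(\gamma-1)/[2(\gamma+1)]$, so (10) holds with $\varepsilon=1-\tau^{-\gamma-1}$. ∎

## IV. SELF-SIMILAR COLLAPSE ON THE BORDERLINE

We now take the model (2) with $\sigma=2\gamma>2$ and $\beta>\beta_c$. The interval (13) is empty, but the equation with $\alpha=0$ is scale invariant. For real $\kappa$ and an even function $Q$, the field

$$
\psi_*(x,t)=(1-t)^{-\mu/2}\,Q\big(x/\sqrt{1-t}\big),\qquad \mu=\frac1\sigma+2i\kappa, \tag{18}
$$

is a solution provided that, for $y>0$,

$$
Q''+\frac i2(yQ'+\mu Q)=|Q|^{2\sigma}Q,\qquad Q(0)=A>0,\qquad Q'(0)=-\frac\beta2A^{\sigma+1}. \tag{19}
$$

**Theorem 2.** *Let $\sigma=2\gamma>2$ and $\beta>\beta_c$. There are $A>0$ and $\kappa\in\mathbb R$ for which Eq. (19) has a solution $Q\in X$. For every $\alpha\in\mathbb R$, Eq. (1) has an even $H^1$ solution that collapses at a finite time $T_*$, with*

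$$
\big\|(T_*-t)^{\mu/2}\,\psi\big(\sqrt{T_*-t}\;\cdot\,,t\big)-Q\big\|_X\to0\qquad(t\uparrow T_*).
$$

*In particular, $I_0(t)\sim A^2(T_*-t)^{-1/\sigma}$.*

### A. Energy flux and the exit map

Put $N=|Q|^{2\sigma+2}/(\sigma+1)$ and

$$
W(y)=\frac y2\big(|Q'|^2-N\big)+\mathrm{Re}\,(\mu Q\bar Q').
$$

Equation (19) gives

$$
W'=\Big(\frac12+\frac1\sigma\Big)\big(|Q'|^2+N\big)>0,\qquad W(0)=-\frac{\beta A^{\sigma+2}}{2\sigma}<0. \tag{20}
$$

While $W<0$, the integral of $|Q'|^2+N$ is bounded. So $Q$ stays bounded on bounded intervals, and the solution continues. If $W<0$ for all $y$, then $Q'\in L^2$ and $Q\in L^{2\sigma+2}$, which implies $Q\in X$.

Suppose, for contradiction, that this happens for no pair $(A,\kappa)$. Then $W$ always has a unique simple zero $Y(A,\kappa)$, which depends continuously on the parameters. The identity

$$
|yQ'+\mu Q|^2=2yW+y^2N+|\mu Q|^2
$$

shows that $Q(Y)\ne0$, since otherwise $Q'(Y)=0$ too and $Q\equiv0$. It also shows that the continuous function

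$$
Z(A,\kappa)=YQ'(Y)/Q(Y)+\mu
$$

satisfies $|Z|\ge|\mu|>0$. In the spirit of Ważewski's method, we shall show that $Z$ must nevertheless vanish somewhere.

To study $Z$, write $Q=e^{-iy^2/8}V$ and $\nu=\frac14-\frac1{2\sigma}\in(0,\frac14)$. Then

$$
V''=\big(\kappa-y^2/16+|V|^{2\sigma}+i\nu\big)V.
$$

With $R=|V|$ and $M=\int_0^yR^2$, we have $\mathrm{Im}(\bar VV')=\nu M$. Hence $R>0$, and

$$
R''=\big(\kappa-y^2/16+R^{2\sigma}\big)R+\nu^2M^2/R^3. \tag{21}
$$

The quantity $\mathcal E=|V'|^2+(y^2/16-\kappa)R^2-N$ satisfies

$$
\mathcal E'=\frac y8R^2+2\nu^2M,\qquad W=\frac y2\mathcal E+\frac{RR'}\sigma+\nu M\Big(2\kappa-\frac{y^2}4\Big). \tag{22}
$$

Finally, with all functions evaluated at $Y$,

$$
\mathrm{Re}\,Z=\frac{YR'}R+\frac1\sigma,\qquad \mathrm{Im}\,Z=\frac{\nu YM}{R^2}-\frac{Y^2}4+2\kappa. \tag{23}
$$

### B. Existence of the profile

*(i) For large positive $\kappa$, $\mathrm{Im}\,Z>0$ for all $A$.*

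By Eq. (23), it suffices to show that $Y<3$. Suppose that $Y\ge3$. For $\kappa\ge2$ we have $\kappa-y^2/16\ge\kappa/2$ on $[0,3]$, so $R$ is convex there. Recall that $R'(0)<0$.

Assume first that $R'<0$ on $[0,2]$. Taylor's formula at $y=1$ and Eq. (21) give $R\ge\kappa R(1)/16$ on $[0,1/2]$. Hence $M(1)\ge\kappa^2R(1)^2/512$. Taylor's formula at $y=2$ gives

$$
R(1)\ge\int_1^2(y-1)R''\,dy\ge\frac{\nu^2M(1)^2}{2R(1)^3}.
$$

These two bounds are incompatible for large $\kappa$.

Otherwise $R'(y_1)=0$ for some $y_1\le2$. Put $R_1=R(y_1)$ and $D=\kappa/2+R_1^{2\sigma}$. On $[y_1,3]$ we have $R'\ge0$ and $R\ge R_1D(y-y_1)^2/2$. Since $\mathcal E(y_1)\ge-2DR_1^2$, Eq. (22) gives

$$
\mathcal E(3)\ge-2DR_1^2+\int_2^3\frac y8R^2dy\ge R_1^2\Big(\frac{D^2}{80}-2D\Big)>0
$$

for $\kappa>320$. Then $W(3)>0$ by Eq. (22), contradicting $Y\ge3$.

*(ii) For large negative $\kappa$, $\mathrm{Im}\,Z<0$ for all $A$. For $\kappa$ in a bounded interval and large $A$, $\mathrm{Re}\,Z<0$.*

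Take any sequence of parameters with $\kappa$ bounded above and $\Lambda^2=|\kappa|+A^{2\sigma}\to\infty$. Along a subsequence, $A^\sigma/\Lambda\to a\in[0,1]$ and $\kappa/\Lambda^2\to-(1-a^2)$. By continuous dependence, $V(s/\Lambda)/A$ converges in $C^1$, on compact intervals of existence of the limit, to the real solution of

$$
v''=a^2|v|^{2\sigma}v-(1-a^2)v,\qquad v(0)=1,\qquad v'(0)=-\beta a/2.
$$

Its first integral is

$$
v'^2+(1-a^2)v^2-\frac{a^2|v|^{2\sigma+2}}{\sigma+1}=e_0,\qquad e_0=\frac{a^2}4(\beta^2-\beta_c^2)+1-a^2.
$$

Here we use $\beta>\beta_c$. It gives $e_0>0$ and $e_0\ge1-a^2$. It also implies that $v$ decreases to a first zero $s_0<\infty$: for $a>0$ the derivative stays away from zero while $0\le v\le1$, and for $a=0$ we have $v=\cos s$.

By Eq. (22), $W(s/\Lambda)/(A^2\Lambda)$ converges uniformly on $[0,s_0]$ to

$$
W_\infty(s)=\frac{e_0s}2+\frac{vv'}\sigma-2\nu(1-a^2)\int_0^sv^2 .
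$$

We have $W_\infty(s_0)\ge e_0s_0(\tfrac12-2\nu)>0$. Along a further subsequence, therefore, $\Lambda Y\to s_*\in[0,s_0)$ with $W_\infty(s_*)=0$, and

$$
Z-2i\kappa\to\frac{s_*v'(s_*)}{v(s_*)}+\frac1\sigma\in\mathbb R. \tag{24}
$$

If $\kappa\to-\infty$, this gives $\mathrm{Im}\,Z\to-\infty$.

If $\kappa$ is bounded, then $a=1$. In this case $W_\infty(0)<0$, so $s_*>0$. At $s_*$ we have $v|v'|/\sigma=e_0s_*/2\le s_*v'^2/2$. The limit in (24) is then at most $-1/\sigma$. Since the sequence was arbitrary, both assertions follow.

*(iii) For $\kappa$ in a bounded interval and small $A$, $\mathrm{Re}\,Z>0$.*

Let $A\to0$ along a sequence on which $\kappa$ converges. Then $Q/A$ tends to the solution $\phi$ of the linear part of Eq. (19) with $\phi(0)=1$ and $\phi'(0)=0$. Since $\phi''(0)=-i\mu/2\ne0$, Eq. (20) shows that $W(y)/A^2$ has a positive limit for every $y>0$. Thus $Y\to0$ and $\mathrm{Re}\,Z\to1/\sigma$.

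Now choose $\kappa_+$ by (i) and $\kappa_-$ by (ii), and then $A_+$ and $A_-$ by (ii) and (iii). On the rectangle $[A_-,A_+]\times[\kappa_-,\kappa_+]$, the real part of $Z$ has opposite signs on one pair of opposite sides, and the imaginary part has opposite signs on the other pair. By the Poincaré–Miranda theorem, $Z$ has a zero. This contradiction proves that a profile $Q\in X$ exists.

### C. Solutions of finite power

The profile need not lie in $L^2$, and a nonzero $\alpha$ breaks the scaling symmetry. We handle both points by adjusting the data in finitely many directions. This strategy was used for homogeneous equations in Refs. [14,15]. We work with even functions and regard $X$ as a real space.

*Compactness.* We first show that, along $\psi_*$, the derivative of the time-$T$ flow is $S(T)$ plus a compact operator, for any $T<1$. This form is preserved under composition, so it suffices to consider short time intervals.

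On such an interval the linearized solution satisfies $\varphi=Sf+\mathcal K\varphi$, where $\mathcal K$ is the linearized Duhamel operator and $\|\mathcal K\|_{\mathcal Y\to\mathcal Y}\le1/2$. Hence $\varphi-Sf=(1-\mathcal K)^{-1}\mathcal KSf$, and we need only the compactness of $\mathcal KS:X\to\mathcal Y$.

For the impurity term, this follows from (4) and the compact embedding $H^{1/3}\subset H^{1/4}$ on a bounded interval. The bulk term multiplies $Sf$ by a matrix with entries in $C_tX$. These entries can be approximated in $C_tX$ by functions with compact support in $x$. By (4), it is then enough that $f\mapsto\zeta Sf$ be compact from $X$ to $L^2_tH^1$ for each $\zeta\in C_c^\infty$. Local smoothing [12] bounds $\zeta Sf$ in $L^2_tH^{3/2}$, and its time derivative is bounded in $L^2_tH^{-1}$. The Aubin–Lions lemma gives the required compactness.

*The rescaled flow.* For $0<\lambda\le1/2$, put $T=1-\lambda^2$ and $\mathcal Rf(y)=\lambda^\mu f(\lambda y)$. Since $\|\mathcal R\|_{X\to X}\le\lambda^{1/\sigma}$, we can fix $\lambda$ so that $\|\mathcal RS(T)\|\le1/2$.

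Define $\Phi(f,\alpha)=\mathcal R\psi(\cdot,T)$, where $\psi$ is the solution with data $f$. This map is $C^1$ near $(Q,0)$, and $\Phi(Q,0)=Q$. Each rescaling replaces $\alpha$ by $\lambda\alpha$. We therefore seek a sequence $h_k\to0$ with

$$
h_{k+1}=\mathcal Lh_k+r_k,\qquad r_k=\Phi(Q+h_k,\lambda^k\alpha)-Q-\mathcal Lh_k,\qquad \mathcal L=D_f\Phi(Q,0). \tag{25}
$$

The operator $\mathcal L$ is a compact perturbation of $\mathcal RS(T)$. Its spectrum in $|z|>1/2$ thus consists of isolated eigenvalues of finite multiplicity. Choose $\theta\in(1/2,1)$ so that the circle $|z|=\theta$ avoids the spectrum. Let $\Pi$ be the finite-rank spectral projection for the exterior of this circle, and write $\|h\|_*=\sup_k\theta^{-k}\|h_k\|_X$.

For any given sequence $r$ with $\|r\|_*<\infty$, impose the condition

$$
\Pi h_0=-\sum_{k\ge0}\mathcal L^{-1-k}\,\Pi r_k, \tag{26}
$$

where $\mathcal L$ is inverted on the range of $\Pi$. Summing geometric series on the two spectral subspaces shows that the solution of $h_{k+1}=\mathcal Lh_k+r_k$ then satisfies $\|h\|_*\le C(\|h_0\|_X+\|r\|_*)$.

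Since $H^1$ is dense, there is a finite-dimensional subspace $X_0\subset H^1$ that $\Pi$ maps bijectively onto its range. Choose $f\in H^1$ close to $Q$ in $X$. For each $r$ there is a unique $z\in X_0$ such that $h_0=f-Q+z$ satisfies Eq. (26). The resulting sequence $h$ is a bounded linear function of the pair $(f-Q,r)$.

Now substitute the expression (25) for $r$. Its Lipschitz constant with respect to $h$ tends to zero as $\|h\|_*+|\alpha|\to0$. At $h=0$ we have $\|r\|_*\le C|\alpha|$, because $\lambda<\theta$. For small $\|f-Q\|_X+|\alpha|$, the contraction principle therefore solves Eq. (25), with

$$
Q+h_0=f+z\in H^1,\qquad \|h_k\|_X\le C\theta^k .
$$

The solution with data $Q+h_0$ exists up to each time $t_k=1-\lambda^{2k}$, and $\mathcal R^k\psi(\cdot,t_k)=Q+h_k$. It remains in $H^1$, because $P$ is conserved and its $X$ norm is locally bounded. Continuous dependence on the rescaled intervals $[t_k,t_{k+1}]$ gives the convergence stated in Theorem 2, with $T_*=1$.

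Finally, the scaling $\psi\mapsto\Lambda^{1/\sigma}\psi(\Lambda x,\Lambda^2t)$ replaces $\alpha$ by $\Lambda\alpha$ and changes the limiting profile only by a constant phase, which can be removed. This eliminates the smallness of $\alpha$ and completes the proof. ∎

## V. COLLAPSE CONDITIONS

Theorems 1 and 2 and the bound (8) give Table I.

**TABLE I.** Collapse conditions for the model (2) with $\gamma>1$. The coefficient $\alpha$ is arbitrary unless specified.

| Parameters | High-frequency modes | Dynamics in $H^1$ |
|---|---|---|
| $\sigma<2\gamma$ | exist, $P\to0$ | collapse whenever $P\le P_*$ and $H\le-H_*(P_*)$ |
| $\sigma=2\gamma$, $\beta>\beta_c$ | exist, $P\to0$ | self-similar collapse occurs |
| $\sigma=2\gamma$, $\beta=\beta_c$, $\alpha<0$ | none | all solutions global |
| $\sigma=2\gamma$, $\beta<\beta_c$ | none | all solutions global |
| $\sigma>2\gamma$ | none | all solutions global |

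**Theorem 3.** *Consider the model (2) with $\gamma>1$ and $\sigma>1/2$, excluding the case $\sigma=2\gamma$, $\beta=\beta_c$, $\alpha\ge0$. Collapsing $H^1$ solutions exist if and only if stationary modes of bounded power exist at arbitrarily high frequencies. This happens precisely when $\sigma<2\gamma$, or when $\sigma=2\gamma$ and $\beta>2/\sqrt{1+\sigma}$.*

Thus the criterion of Ref. [1] holds in this setting. The collapse table of that paper needs one correction: on the line $\sigma=2\gamma$, the condition $\beta>0$ is not sufficient.

Our collapsing solutions include even ones. They solve the half-line problem

$$
i\psi_t+\psi_{xx}-|\psi|^p\psi=0,\qquad \psi_x(0,t)=-\tfrac\beta2|\psi(0,t)|^r\psi(0,t),
$$

with $p=2\sigma$ and $r=2\gamma$. For $r<2$ all solutions are global, by Eq. (3) and $I_0\le\sqrt{PK}$. Together with Ref. [6], which covers $p\le1$, this shows that *the critical exponent of the undamped half-line problem is $r_*=\max\{2,p/2\}$.* Blow-up was previously known for $r>\max\{2,p-2\}$.

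## VI. CONCLUSIONS

A supercritical attractive impurity can overcome any monotone defocusing response that grows at most like $I^\sigma$ with $\sigma<2\gamma$. In that range, collapse occurs for all data of sufficiently negative energy at bounded power, and for high-frequency power-law modes whose power is raised by a fixed fraction. When the two nonlinearities scale alike, the outcome is decided by the strength of the impurity, with threshold $\beta_c$.

We have not decided the threshold case $\sigma=2\gamma$, $\beta=\beta_c$, $\alpha\ge0$, or the stability of the borderline self-similar solutions. The critical impurity $\gamma=1$ and self-focusing media are outside the scope of this paper.
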